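# Mean curvature flow in spheres under the Lawson–Simons pinching condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be a closed submanifold of the unit sphere with $|A|^2<2\sqrt{n-1}$. We prove that mean curvature flow takes $M$ to a round point or to a totally geodesic sphere, in every codimension when $n\ge 11$ and in codimension one when $n\ge3$. This confirms a conjecture of Liu, Xu, Ye and Zhao in these cases. It also upgrades the Lawson–Simons sphere theorem from homeomorphism to diffeomorphism for $n\geq 11$. For $n\ge11$ we determine the largest nondecreasing function $\gamma$ for which $|A|^2<\gamma(|H|)$ forces convergence.

## 1. Introduction

Let $M^n$ be a closed connected manifold immersed in the unit sphere $\mathbb S^{n+p}$, with second fundamental form $A$ and mean curvature vector $H=\operatorname{tr}A$. We say that $M$ *flows to a sphere* if its mean curvature flow either shrinks to a round point in finite time, or exists for all time and converges to a totally geodesic sphere. In both cases $M$ is diffeomorphic to the standard $\mathbb S^n$.

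### Known results

Baker [B] and Baker–Nguyen [BN] proved that $M$ flows to a sphere if $n\ge4$ and
$$|A|^2\le \tfrac1{n-1}|H|^2+2. \tag{1}$$
Huisken [H] had proved this for $p=1$ and $n\ge3$, with strict inequality.

The obstructions to weakening (1) are the tubes $\mathbb S^{n-1}\times\mathbb S^1$. For each value of $|H|>0$ there is such a tube with $|A|^2=\alpha(|H|)$, where
$$\alpha(|H|)=n+\frac{n}{2(n-1)}|H|^2-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)|H|^2}.$$
The minimum of $\alpha$ is $2\sqrt{n-1}$.

Lawson and Simons [LS] proved that an oriented $M$ with $n\ge5$ and $|A|^2<2\sqrt{n-1}$ is homeomorphic to a sphere. Xu and Zhao [XZ] obtained a diffeomorphism for $n=4,5,6$. Liu, Xu, Ye and Zhao [LXYZ] conjectured that $M$ flows to a sphere if $|A|^2<\alpha$, and in particular if $|A|^2<2\sqrt{n-1}$. These are Conjectures 1 and 2 of [LX1]. To my knowledge, the best results towards them are the following.

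* Lei and Xu [LX1] treat $n\ge6$ and all $p$, with an increasing pinching function that equals $\alpha$ for large $|H|$. They deduce convergence when $|A|^2<\frac{3n+3}{2n+6}\sqrt{n-1}$.
* Pu [P] treats $|A|^4\le(\frac{|H|^2}{n-1}+2)^2+2n-4$ for $n\ge7$. For $n=4,5,6$ he treats a convex combination of $\alpha$ and the bound (1).
* For hypersurfaces, Lei and Xu [LX2] obtain a constant larger than $\frac95\sqrt{n-1}$. It reaches $2\sqrt{n-1}$ only for $n=10$.

### New results

**Theorem 1.** *Let $n\ge11$ and let $p$ be arbitrary. Suppose that at every point*
$$|A|^2<\gamma_n(|H|):=\begin{cases}2\sqrt{n-1}&\text{if }|H|^2\le\sqrt{n-1}\,(\sqrt{n-1}-1)^2,\\ \alpha(|H|)&\text{otherwise.}\end{cases}$$
*Then $M$ flows to a sphere. In particular, if $|A|^2<2\sqrt{n-1}$, then $M$ is diffeomorphic to the standard sphere.*

The function $\gamma_n$ is the largest nondecreasing function below $\alpha$. The tubes therefore show that Theorem 1 is optimal among all nondecreasing pinching functions, at every value of $|H|$.

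For the other two results, put
$$a(b)=\frac{4(n-1)-b^2}{4(n-1)(n-b)}.$$
For $2<b<n$, the functions $b+a(b)|H|^2$ are the tangent lines of $\alpha$, regarded as a function of $|H|^2$. The choice $b=2$ gives (1). Define
$$(b_5,\dots,b_{10})=(2.6,\ 3.2,\ 3.75,\ 4.3,\ 4.85,\ 5.4),\qquad b_n=2\sqrt{n-1}\quad(n\ge11).$$

**Theorem 2.** *Let $n\ge5$ and let $p$ be arbitrary. If*
$$|A|^2<\max_{2\le b\le b_n}\big(b+a(b)|H|^2\big)$$
*at every point, then $M$ flows to a sphere. This applies in particular if $|A|^2<b_n$.*

**Theorem 3.** *Let $n\ge3$ and $p=1$. Suppose there is a constant $b\in[2,n)$ with $|A|^2<b+a(b)|H|^2$ on $M$. Then $M$ flows to a sphere. This applies in particular if $|A|^2<2\sqrt{n-1}$.*

Theorem 1 is the case $n\ge11$ of Theorem 2 (see Section 4). The hypothesis of Theorem 2 is strictly weaker than (1).

For $n\ge6$ it is also strictly weaker than the hypotheses of [LX1] and [P]. Indeed, their bounds are convex in $|H|^2$, lie below $\alpha$, and are less than $b_n$ at $H=0$. Ours is affine in $|H|^2$ until it meets $\alpha$, and equals $\alpha$ afterwards. For $n=5$, neither Theorem 2 nor Pu's theorem contains the other.

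We do not settle the conjecture with the full function $\alpha$, nor the constant $2\sqrt{n-1}$ when $3\le n\le10$ and $p\ge2$.

### Method

Instead of preserving the initial inequality, we let the pinching condition move. The reaction ODE for hypersurfaces carries tangent lines of $\alpha$ to tangent lines, and reaches (1) in finite time. In higher codimension the normal curvature produces extra terms. We absorb them by slowing the line down and by deforming the norm of the traceless second fundamental form towards an operator norm.

Deformations of pinching sets are familiar from Böhm–Wilking [BW]. Chow [C] recently used tensorial cones for the flow in Euclidean space. The operator norm was used for minimal submanifolds by Gauchman [G].

## 2. Preliminaries

Put $m=n-1$, $s=\sqrt m$, and
$$B=A-\tfrac1nHg,\qquad y=|B|^2,\qquad z=\tfrac1n|H|^2,\qquad \xi^2=\tfrac1n|\nabla H|^2 .$$
Then $|A|^2=y+z$, and (1) reads $y\le 2+z/m$.

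At each point choose a unit normal $\nu$ with $H=|H|\nu$, and set
$$q=y-|\langle B,\nu\rangle|^2,\qquad \hat q=\min(q,y/2).$$
Let $B_\alpha$ be the components of $B$ in an orthonormal normal frame, and define
$$Q(B)_\alpha=\sum_\beta\Big(\langle B_\alpha,B_\beta\rangle B_\beta+[B_\beta,[B_\beta,B_\alpha]]\Big),\qquad E_0=\langle Q(B),B\rangle-y^2 .$$
If $p=1$, then $q=E_0=0$. The inequality of Li and Li [LL], valid for any finite family of symmetric matrices, states that
$$\langle Q(B),B\rangle=\sum_{\alpha,\beta}\Big(\langle B_\alpha,B_\beta\rangle^2+|[B_\alpha,B_\beta]|^2\Big)\le\tfrac32|B|^4. \tag{2}$$

Let $[0,T)$ be the maximal interval of existence of the flow. We write $\mathcal L=\frac12(\partial_t-\Delta)$, and **a dot denotes $\frac12\partial_t$**. The standard evolution equations [AB, B] give
$$(\nabla_t-\Delta)B=Q(B)+z\langle B,\nu\rangle\nu-nB, \tag{3}$$
$$\mathcal Ly=-|\nabla B|^2+y(y+z-n)+E_0-zq,\qquad \mathcal Lz=-\xi^2+z(y+z+n-q). \tag{4}$$
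In Euclidean space, the terms $-nB$, $-ny$ and $nz$ are absent.

**Lemma 4.** *Let $c=\frac{2m}{n+2}$. Then $|\nabla B|^2\ge c\,\xi^2$. If $n\ge4$, then for every unit tangent vector $e$,*
$$|\nabla B|^2\ge c\,\xi^2+\frac{n+2}{n}\Big(|\nabla_eB|-\frac{2s}{n+2}\xi\Big)_+^2 .$$

*Proof.* By the Codazzi equation,
$$\nabla_lA_{ij}=S_{ijl}+\tfrac1{n+2}(g_{ij}\nabla_lH+g_{il}\nabla_jH+g_{jl}\nabla_iH),$$
where $S$ is symmetric and trace-free. Hence $|\nabla B|^2=|S|^2+c\,\xi^2$.

Take $e=e_1$, and put
$$S_0=|S_{111}|^2,\qquad S_1=\sum_{j>1}|S_{11j}|^2,\qquad S_2=\sum_{i,j>1}|S_{1ij}|^2.$$
Trace-freeness gives $S_0\le mS_2$. So for $n\ge4$,
$$|S_{1\cdot\cdot}|^2=S_0+2S_1+S_2\le\tfrac n{n+2}(S_0+3S_1+3S_2)\le\tfrac n{n+2}|S|^2 .$$
A traceless symmetric normal-valued form $W$ with $|W|=1$ satisfies $\sum_j|W_{1j}|^2\le m/n$. Thus
$$\langle\nabla_1B,W\rangle=\langle S_{1\cdot\cdot},W\rangle+\tfrac2{n+2}\sum_j\langle W_{1j},\nabla_jH\rangle\le\sqrt{\tfrac n{n+2}}\,|S|+\tfrac{2s}{n+2}\xi .$$
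Maximizing over $W$ gives the result. ∎

## 3. The deformed norm

Let $\ell=\max_{|e|=1}|B(e,e)|$, and choose unit vectors with $B(e_1,e_1)=\ell\nu_1$. Define
$$L^2=\tfrac nm\ell^2,\qquad G=y-L^2,\qquad E_1=\tfrac nm\ell\,\langle Q(B)(e_1,e_1),\nu_1\rangle-yL^2 .$$
Since $B$ is traceless, $G\ge0$. For $d\in[0,1)$ put
$$F=(1-d)y+dL^2=y-dG,\qquad E=(1-d)E_0+dE_1 .$$
Finally, let $k=1$ for $5\le n\le10$, and $k=\frac56$ for $n\ge11$.

**Lemma 5.** *For $n\ge5$,*
$$E\le kFG\qquad\text{and}\qquad E\le 2F\hat q-2(1-d)\hat q^2 .$$

*Proof.* We may assume $B\ne0$. It suffices to prove the four inequalities
$$E_0\le2y\hat q-2\hat q^2,\qquad E_0\le kyG,\qquad E_1\le kL^2G,\qquad E_1\le2L^2\hat q .$$

**Step 1: a general bound.** Let $B_1\ne0$ be the component of $B$ along any unit normal. Scale and diagonalize so that $B_1=\operatorname{diag}(\lambda_i)$ and $|B_1|=1$. Rotate the other normals so that $B_2,B_3,\dots$ are mutually orthogonal, with squared norms $\sigma_2\ge\sigma_3\ge\cdots$. Missing terms are taken to be zero. Put $\sigma=\sum_{\alpha\ge2}\sigma_\alpha$ and $\sigma'=\sigma-\sigma_2$.

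Suppose $\omega\in[0,1]$ satisfies $(\lambda_i-\lambda_j)^2\le1+\omega$ for all $i,j$. The value $\omega=1$ always does. We claim that
$$E_0\le2\omega\sigma+\min\Big\{\tfrac12\sigma^2,\ \tfrac23(\sigma+1-2\omega)_+^2\Big\}. \tag{5}$$

Let $c_{ij}=((\lambda_i-\lambda_j)^2-1)_+\le\omega$. As in Lu [Lu], we have $\sum_{i<j}c_{ij}\le1$. To see this, note that $c_{ij}>0$ forces $\lambda_i^2+\lambda_j^2>\frac12$ and $\lambda_i\lambda_j<0$. Such pairs therefore intersect pairwise and contain no triangle, so they share an index $i$. If there are $N\geq1$ of them, summing
$$(\lambda_i-\lambda_j)^2\le(1+\tfrac1N)\lambda_i^2+(1+N)\lambda_j^2$$
gives at most $N+1$, as required.

For $\alpha\ge2$ let $\tau_\alpha=\sigma_\alpha^{-1}\sum_{i<j}2c_{ij}(B_\alpha)_{ij}^2$, with $\tau_\alpha=0$ if $\sigma_\alpha=0$. Then
$$\langle B_1,B_\alpha\rangle^2+|[B_1,B_\alpha]|^2\le(1+\tau_\alpha)\sigma_\alpha .$$
We have $\tau_\alpha\le\omega$, and $\sum\tau_\alpha\le1$ by Bessel's inequality. Consequently
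$$\sum\tau_\alpha\sigma_\alpha\le\omega\sigma,\qquad \sum\tau_\alpha\sigma_\alpha\le\omega\sigma_2+(1-\omega)\sigma_3\le\omega\sigma+(1-2\omega)\sigma' .$$

Let $J$ be the part of the sum in (2) with $\alpha,\beta\ge2$. By (2), $J\le\frac32\sigma^2$. Applying (2) only to $B_3,B_4,\dots$, and using $|[B_2,B_\alpha]|^2\le2\sigma_2\sigma_\alpha$, we also get
$$J\le\sigma_2^2+4\sigma_2\sigma'+\tfrac32\sigma'^2=\sigma^2+2\sigma\sigma'-\tfrac32\sigma'^2 .$$
Now $E_0\le2\sum\tau_\alpha\sigma_\alpha+J-\sigma^2$. So $E_0-2\omega\sigma$ is bounded both by $\frac12\sigma^2$ and by $2\sigma'(\sigma+1-2\omega)-\frac32\sigma'^2$. Maximizing over $\sigma'\ge0$ proves (5).

**Step 2: the first inequality.** If $q\ge y/2$, it is (2). Otherwise apply (5) in the direction $\nu$ with $\omega=1$. Then $\sigma=q\le1$, and $E_0\le2q=2(y-q)q$.

**Step 3: the second inequality.** From now on use the maximizing direction $\nu_1$, normalized by $|B_1|=1$. Then $e_1$ is an eigenvector of $B_1$, and $\lambda_1=\ell\ge|\lambda_j|$. Define $v\geq0$ by
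$$v^2=\sum_{j\ge2}(\lambda_j+\ell/m)^2=1-L^2 .$$
Then $G=\sigma+v^2$, and
$$yG=(1+\sigma)(\sigma+v^2)=\sigma(1+v)^2+(\sigma-v)^2. \tag{6}$$
The $m$ numbers $\lambda_j+\ell/m$ sum to zero, so $\lambda_1-\lambda_j\le\sqrt{1+1/m}\,L+\sqrt{1-1/m}\,v$. Hence
$$(\lambda_i-\lambda_j)^2-1\le\frac{1-2v^2}m+2Lv\le\frac k2(1+v)^2. \tag{7}$$
For the last inequality, use $2L+v\le\sqrt5<\frac94$. It then suffices that
$$(k+2+\tfrac4m)v^2-(\tfrac92-2k)v+(k-\tfrac2m)\ge0 .$$
The discriminant decreases with $m$. It is negative for $(k,m)=(1,4)$ and for $(k,m)=(\frac56,10)$, so (7) holds.

Suppose $k(1+v)\ge1$. Take $\omega=\min\{1,\frac k2(1+v)^2\}$, so that $2\omega-1\ge v$. Then (5) and (6) give
$$E_0\le k\sigma(1+v)^2+\tfrac23(\sigma-v)^2\le kyG.$$
Otherwise $k=\frac56$, $m\ge10$ and $v<\frac15$. By (7) we may take $\omega=\frac1{10}+2v$. Then
$$kyG-E_0\ge\tfrac13\sigma^2+\tfrac56v^2+(\tfrac{19}{30}-4v)\sigma\ge(\tfrac{19}{30}-3v)\sigma\ge0 .$$

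**Step 4: the third inequality.** For $j\ge2$ put $q_j=2|B(e_1,e_j)|^2$ and $\theta_j=-\lambda_j/\ell\le1$. Then $\sum q_j\le\sigma$. Every unit normal component of $B$ has operator norm at most $\ell$, so $q_j\le2\ell^2$.

Since $(B_\alpha)_{11}=0$ for $\alpha\ge2$,
$$\langle Q(B)(e_1,e_1),\nu_1\rangle=\ell+\sum_{j\ge2}(\ell-\lambda_j)q_j .$$
Thus
$$E_1\le L^2\sum_{j\ge2}\theta_jq_j. \tag{8}$$
This is at most $L^2G$, which settles the case $k=1$.

For $m\ge10$ we have
$$\theta_jq_j\le\tfrac56\big(q_j+\ell^2(\theta_j-\tfrac1m)^2\big).$$
This is clear if $\theta_j\le\frac56$. If $\theta_j>\frac56$, it follows from $(\theta_j-\frac56)q_j\le\frac13\ell^2\le\frac56(\frac56-\frac1{10})^2\ell^2$. Summing over $j$ gives $E_1\le\frac56L^2(\sigma+v^2)=\frac56L^2G$.

**Step 5: the fourth inequality.** By (8) and $\sum q_j\le y$, it suffices to show $\sum q_j\le2q$. We may assume $p\ge2$. Write $\nu=\cos\phi\,\nu_1+\sin\phi\,\nu'$ with $\nu'\perp\nu_1$ a unit normal. The quantity $D=\sum_{j\ge2}\langle B(e_1,e_j),\nu'\rangle^2$ satisfies $D\le\ell^2$ and $D\le\frac12\sum q_j$. Keeping only the first row and column of $B$ in the definition of $q$ gives
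$$q\ge\ell^2\sin^2\phi+\sum q_j-2D\sin^2\phi\ge\sum q_j-D\ge\tfrac12\sum q_j .\qquad∎$$

## 4. The tangent lines

For $0<b<n$ put
$$X=\frac{n-2}{n-b},\qquad R(b)=na(b)-1=\frac{b(4m-nb)}{4m(n-b)}=\frac b{4m}\big(n-(n-2)X\big).$$
The condition $|A|^2<b+a(b)|H|^2$ reads $y<b+R(b)z$. Direct computation gives
$$R'=\frac n{4m}(1-X^2),\qquad 2nR-b(1+R)=b(n-b)R'. \tag{9}$$
So $R$ is strictly concave, with maximum $R(2)=1/m$. The function $Z(b)=-1/R'(b)$ decreases from $\infty$ to $0$ on $(2,n)$. We set $Z(2)=\infty$.

The envelope
$$Y_*(z)=\max_{2\le b<n}\big(b+R(b)z\big)$$
is smooth and convex for $z>0$. The maximum is attained where $Z(b)=z$. There $Y_*'=R(b)$ and $Y_*/z=R-bR'=b^2X^2/(4m)$. It follows that
$$r(b):=-Y_*'\sqrt{z/Y_*}=\frac{nb-4m}{2s(n-2)},$$
$$\Theta(b):=Y_*'+2zY_*''=R-\frac{2R'^2}{R''}=\frac1m+\frac{n(b-2)^2(3n-4-b)}{4m(n-2)^2}.$$

To identify the envelope, let $u=m\frac{b-2}{2m-b}$. Consider the tube with principal curvatures $u^{-1/2}$, of multiplicity $m$, and $-u^{1/2}$. It has
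$$z=\frac{(m-u)^2}{nu}=Z(b),\qquad y=\frac{m(1+u)^2}{nu}=Y_*(z),\qquad |A|^2=u+\frac mu=\alpha(|H|).$$
Hence $Y_*+z=\alpha$. Since $a(2s)=0$ and $nZ(2s)=s(s-1)^2$, Theorem 1 is indeed the case $n\ge11$ of Theorem 2.

Define
$$\delta=\frac{3k}{5n-6b_n},\qquad \Gamma(b)=c+\frac{n+2}n\Big(r(b)-\frac{2s}{n+2}\Big)_+^2 .$$

**Lemma 6.** *For $n\ge5$ and $2\le b\le b_n$:*

(a) $0<\delta\le1/b_n$ *and* $\delta(b_n-2)\le1-4/n$;

(b) $\dfrac{4b}{5Z(b)}+3R(b)\le\dfrac b{b_n}$;

(c) $\Theta(b)\le\dfrac b{b_n}\Gamma(b)$.

*Proof.* For $n\le10$ we use the following values.

| $n$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $\delta$ | 15/47 | 5/18 | 6/25 | 15/71 | 10/53 | 15/88 |
| $\delta(b_n-2)$ | 9/47 | 1/3 | 21/50 | 69/142 | 57/106 | 51/88 |
| $X(b_n)$ | 5/4 | 10/7 | 20/13 | 60/37 | 140/83 | 40/23 |
| upper bound for $\Theta(b_n)$ | 0.36 | 0.50 | 0.65 | 0.81 | 0.98 | 1.15 |

(a) For $n\le10$ this follows from the table. For $n\ge11$, the two claims are equivalent to $\frac{b_n}n\le\frac{10}{17}$ and $\frac{b_n}n\le\frac{10(n-3)}{17n-48}$. Both follow from
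$$\frac{b_n}n\le\frac{2\sqrt{10}}{11}<\frac{80}{139}\le\frac{10(n-3)}{17n-48}<\frac{10}{17}.$$

(b) We have
$$\frac{4m}b\Big(\frac{4b}{5Z}+3R\Big)=6+(X-1)\Big(\tfrac45n(X+1)-3(n-2)\Big).$$
This is at most $6$ when $1\le X\le\frac{11}4-\frac{15}{2n}$. For $n\le10$ that range condition follows from the table. For $n\ge11$ it follows from $X(b_n)=\frac{s+1}{s-1}<2$. Finally, $6\le4m/b_n$ in all cases.

(c) Note that $\Theta''=\frac{3n(n-b)}{2m(n-2)^2}>0$. For $n\le10$, the inequality $\Theta\le cb/b_n$ holds at $b=2$ and, by the table, at $b=b_n$. By convexity it holds in between, and $\Gamma\ge c$.

Now let $n\ge11$, so that $b_n=2s$ and $s>3$. Then $r(2s)=\frac{s-1}{s+1}$, and
$$r(2s)-\frac{2s}{n+2}=\frac{n(s-3)}{(s+1)(n+2)}>0.$$
Substitution gives
$$\Gamma(2s)=\Theta(2s)=\frac{4n}{(s+1)^2}-1,\qquad \Gamma'(2s)=\frac{n(s-3)}{s(s-1)(s+1)^2}.$$
Since $\Gamma$ is convex, it suffices to show that
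$$P(b)=\frac b{2s}\big(\Gamma(2s)-(2s-b)\Gamma'(2s)\big)-\Theta(b)$$
is nonnegative on $[2,2s]$. On this interval $n-b\ge(s-1)^2$, so
$$P''\le\frac n{m(s+1)^2}-\frac{3n}{2m(s+1)^2}<0.$$
It remains to check the endpoints. We have $P(2s)=0$. Since $2n\ge(s+1)^2$,
$$P(2)=\frac1s\Big(\frac{2n(s+3)}{s(s+1)^2}-1\Big)-\frac1m\ge\frac2m .\qquad∎$$

## 5. The moving pinching condition

We now define a weight $d(t)$ and a barrier $Y(z,t)$. Throughout, we write
$$\rho=Y_z,\qquad b=Y-zY_z,\qquad\text{so that}\quad Y=b+\rho z .$$

**Stage I for Theorem 2.** Let $\bar b(t)$ solve
$$\dot{\bar b}=-\bar b\,(n-\tfrac15b_n-\bar b),\qquad \bar b(0)=b_n .$$
Since $5n>6b_n$, it decreases to $2$ at a finite time $t_1$. On $[0,t_1]$ put
$$Y(z,t)=\max_{2\le b\le\bar b(t)}\big(b+R(b)z\big),\qquad d=\delta\,(b_n-\bar b).$$
The maximizing parameter equals $b=Y-zY_z$, and $\rho=R(b)$. By the definition of $\delta$ and Lemma 6(a),
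$$\dot d=\bar b\,(d+\tfrac35k),\qquad 1-d\ge\frac{\bar b}{b_n}\ge\frac b{b_n},\qquad 1-d\ge\frac4n>\frac3m. \tag{10}$$

**Stage II for Theorem 2.** For $t\ge t_1$ let $Y=b(t)+\rho(t)z$, where
$$\dot d=bd,\qquad \dot b=-b(n-b)+\frac{b^2}{2(1-d)},\qquad \dot\rho=b(1+\rho)-2n\rho .$$
The initial values of $(d,b,\rho)$ are $(d(t_1),2,1/m)$. In the variables $\beta=b/(1-d)$ and $\varrho=\rho/(1-d)$, the system becomes
$$\dot d=\beta d(1-d),\qquad \dot\beta=-\beta(n-\tfrac32\beta),\qquad \dot\varrho=\beta(1+\varrho)-2n\varrho .$$
By (10), $\beta(t_1)\le n/2$ and $\varrho(t_1)<1/3$. So the solution exists for all time, with $d<1$ increasing, $\beta\downarrow0$, $0<\varrho\le\frac13$ and $\varrho\to0$. Moreover $b=\beta(1-d)$ decreases, so $b\le2$. The equation for $\rho$ then preserves $\rho\le1/m$.

In both stages, therefore,
$$\rho\le\frac1m,\qquad \rho\le\frac{1-d}3. \tag{11}$$

**The barrier for Theorem 3.** Take $d=0$ and $Y=b(t)+R(b(t))z$. Here $\dot b=-b(n-b)$, and $b(0)$ is the given constant. Then $\rho\le1/m\le\frac12$, and $b,\rho\to0$ as $t\to\infty$.

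In every case $b$ and $\rho$ are bounded, $d(0)=0$, and the hypothesis of the theorem says $F<Y$ at $t=0$.

**Proposition 7.** *Under the hypotheses of Theorem 2 or Theorem 3, there are $\varepsilon,\Lambda>0$ such that on $M\times[0,T)$,*
$$F<Y^\varepsilon:=Y-\varepsilon e^{-2\Lambda t}(1+z).$$

*Proof.* Choose $\varepsilon<1/m$ so that the inequality holds at $t=0$. The constant $\Lambda$ is fixed below. Suppose equality first occurs at $(x_0,t_0)$. All time derivatives are taken from the left.

**Smooth test functions.** Choose $e_1,\nu_1$ at $(x_0,t_0)$ as in Section 3. Extend them by parallel transport in time, and then along radial geodesics. Put
$$\tilde L=\sqrt{n/m}\,\langle B(e_1,e_1),\nu_1\rangle,\qquad \tilde F=(1-d)y+d\tilde L^2 .$$
Then $\tilde F\le F$, with equality at $(x_0,t_0)$.

In Stage I, if $z\ge Z(\bar b)$ at $(x_0,t_0)$, replace $Y$ by $Y_*$. This function is at least $Y$ and has the same value and slope there. We call this the *envelope case*. In all other cases $Y$ is locally affine in $z$.

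Now $Y^\varepsilon-\tilde F$ is nonnegative for $t\le t_0$ and vanishes at $(x_0,t_0)$. At that point,
$$\nabla\tilde F=\nabla Y^\varepsilon,\qquad \mathcal L(Y^\varepsilon-\tilde F)\le0. \tag{12}$$

**The evolution inequality.** By (3), $\mathcal L\tilde L^2\le L^2(y+z-n)+E_1$ at this point. With (4), this gives
$$\mathcal L\tilde F\le-(1-d)|\nabla B|^2+F(y+z-n)+E-(1-d)zq-\dot d\,G .$$
Consider any smooth barrier $Y$ that equals $F$ at the point. Using (4) and $y=b+\rho z+dG$, we obtain $\mathcal L(Y-\tilde F)\ge\mathcal G[Y]+\mathcal R[Y]$, where
$$\begin{aligned}
\mathcal G[Y]&=(1-d)|\nabla B|^2-\rho\,\xi^2-\tfrac12Y_{zz}|\nabla z|^2,\\
\mathcal R[Y]&=\Psi+(\dot d-bd)G+(1-d-\rho)zq-E,\\
\Psi&=\dot Y+b(n-b)+\big(2n\rho-b(1+\rho)\big)z .
\end{aligned}$$
Here $\dot Y$ is taken at fixed $z$.

Apply this to $Y^\varepsilon$, and write $\varepsilon'=\varepsilon e^{-2\Lambda t_0}$. Passing from $Y$ to $Y^\varepsilon$ lowers $b$ and $\rho$ by $\varepsilon'$ and leaves $Y_{zz}$ unchanged. It raises $\Psi$ by at least $(\Lambda-C)\varepsilon'(1+z)$, where $C$ depends only on $n$ and the bounds for $b$ and $\rho$. Fixing $\Lambda>C$, we get
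$$\mathcal L(Y^\varepsilon-\tilde F)>\mathcal G[Y]+\mathcal R[Y].$$
We show that both terms on the right are nonnegative, contradicting (12).

**The reaction term.** For Theorem 3, we have $d=q=E=0$, and $\Psi=0$ by (9).

For Theorem 2, Lemma 5 and $F\le Y$ give
$$E\le kYG,\qquad E\le2Y\hat q-2(1-d)\hat q^2. \tag{13}$$
In Stage II, $\dot d=bd$ and $\Psi=\frac{b^2}{2(1-d)}$. So (13) and (11) give
$$E\le\Psi+2\rho z\hat q\le\Psi+(1-d-\rho)zq,$$
as required.

In Stage I, put
$$\zeta=z/Z(b)\in[0,1],\qquad \mu=\rho z+\tfrac25b\zeta .$$
We have $\zeta=1$ in the envelope case, and $b=\bar b$ otherwise. In either case, (9) and (10) give
$$\Psi=\tfrac15b_nb(1-\zeta)\ge\frac{b^2(1-\zeta)}{5(1-d)},\qquad \dot d-bd\ge\tfrac35kb .$$
Lemma 6(b), (10) and (11) give $(1-d-\rho)z\ge2\mu_+$. So it suffices to prove
$$E\le\frac{b^2(1-\zeta)}{5(1-d)}+\tfrac35kbG+2\mu_+\hat q. \tag{14}$$
We may assume $E>0$.

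If $\rho\le0$, then $Y\le b$, and (13) gives
$$\frac EY\le\min\Big\{\frac b{2(1-d)},\ kG,\ 2\hat q\Big\}.$$
Multiplying the identity $Y=\frac25b(1-\zeta)+\frac35b+\mu$ by $E/Y$ yields (14).

If $\rho>0$, combine the two inequalities in (13) with weights $\frac{3b}{5Y}$ and $1-\frac{3b}{5Y}\ge\frac25$. This gives
$$E\le\tfrac35kbG+2\mu\hat q+\tfrac45\big(b(1-\zeta)\hat q-(1-d)\hat q^2\big).$$
The last term is at most $\frac{b^2(1-\zeta)^2}{5(1-d)}$, so (14) holds again.

**The gradient term.** If $Y$ is locally affine, then $\mathcal G[Y]\ge0$ by Lemma 4, because $\rho\le\frac12(1-d)$ and $c\ge\frac45$.

In the envelope case put $\xi_1=|\nabla\sqrt z|\le\xi$. Then
$$\mathcal G[Y]=(1-d)|\nabla B|^2-\rho\,\xi^2-(\Theta-\rho)\xi_1^2 .$$
Here $\Theta\ge\rho$ by convexity of $Y_*$, and $\Theta\le(1-d)\Gamma$ by Lemma 6(c) and (10).

If $\rho\ge0$, then $r\le0$ and $\Gamma=c$. Hence $\mathcal G[Y]\ge((1-d)c-\Theta)\xi^2\ge0$.

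If $\rho<0$, then $\mathcal G[Y]\ge(1-d)|\nabla B|^2-\Theta\xi_1^2$. So it suffices to show $|\nabla B|^2\ge\Gamma\xi_1^2$, and we may assume $\xi_1>0$. Let $e=\nabla z/|\nabla z|$. Since $\nabla_eB$ is traceless, $|\nabla_e\tilde L|\le|\nabla_eB|$. The first-order condition in (12) therefore gives
$$|\nabla_eB|\ge\big|\nabla_e\sqrt{\tilde F}\big|=|\rho-\varepsilon'|\sqrt{z/Y^\varepsilon}\;\xi_1\ge r\,\xi_1 .$$
Here $Y^\varepsilon>0$, because $Y\ge2+z/m$. By Lemma 4,
$$|\nabla B|^2\ge c\,\xi^2+\frac{n+2}n\Big(r\xi_1-\frac{2s}{n+2}\xi\Big)_+^2 .$$
The derivative of the right side in $\xi$ is at least $2c\xi-\frac{4s}nr\xi_1$. This is nonnegative for $\xi\ge\xi_1$, since $r\le r(2s)<1$ and $c\ge1\ge2s/n$. So the right side is at least its value at $\xi=\xi_1$, which is $\Gamma\xi_1^2$. ∎

## 6. Proof of Theorems 2 and 3

By the theorems of Huisken and Baker quoted at (1), it suffices to find one time at which $y<2+z/m$ on all of $M$.

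If $T=\infty$, this is immediate. Proposition 7 gives $y<(b+\rho z)/(1-d)$, and both coefficients tend to zero.

Assume now that $T<\infty$. Then $|A|$ is unbounded as $t\to T$. We have $L^2\le F$ and $(1-d)y\le F$. So Proposition 7 and the bounds on $\rho$ give constants $\eta,C>0$ such that
$$L^2\le(\tfrac1m-\eta)z+C,\qquad y\le\begin{cases}(\frac13-\eta)z+C&\text{for Theorem 2},\\ \frac12z+C&\text{for Theorem 3}.\end{cases} \tag{15}$$
In particular, $z$ is unbounded. We finish with derivative estimates and a blow-up argument, following [HS] and [BN].

**Derivative estimates.** Let $f=\frac23z-y+C'$, with $C'$ so large that $f$ is comparable to both $1+z$ and $1+|A|^2$. By (4) and $|\nabla B|^2\ge\frac45\xi^2$, there is $c_0>0$ with
$$\mathcal Lf\ge c_0|\nabla A|^2-Cf^2 .$$
Differentiating the evolution equation for $A$ gives the standard inequalities
$$\mathcal L|\nabla A|^2\le-|\nabla^2A|^2+Cf|\nabla A|^2,$$
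$$\mathcal L|\nabla^2A|^2\le-|\nabla^3A|^2+Cf|\nabla^2A|^2+Cf^{1/2}|\nabla A|^2|\nabla^2A| .$$
The first implies $\mathcal L|\nabla A|\le Cf|\nabla A|$ wherever $\nabla A\ne0$.

Suppose $|\nabla A|/f$ attains a positive maximum over $M\times[0,t]$ at a positive time. At that point,
$$0\le\frac{\mathcal L|\nabla A|}{|\nabla A|}-\frac{\mathcal Lf}f\le Cf-c_0\frac{|\nabla A|^2}f .$$
Hence $u_1=|\nabla A|^2/f^2$ is bounded. It follows that $|\nabla f|\le Cf^{3/2}$ and $|\mathcal Lf|\le Cf^2$.

Put $u_2=|\nabla^2A|^2/f^3$. Young's inequality now gives
$$\mathcal Lu_1\le-\tfrac12fu_2+Cf,\qquad \mathcal Lu_2\le C_1f(u_2+1).$$
So $\mathcal L\big(u_2+2(C_1+1)u_1\big)\le f(C-u_2)$, and $u_2$ is bounded as well. Therefore
$$|\nabla f^{-1/2}|+|\partial_tf^{-1}|\le C. \tag{16}$$

**Blow-up.** Let $\varrho_*$ be the limit superior of $y/z$ as $z\to\infty$ on $M\times[0,T)$. Take any sequence $(x_i,t_i)$ along which $z_i=z(x_i,t_i)\to\infty$ and $y/z\to\varrho_*$. Rescale parabolically about these points by $\sqrt{z_i}$.

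By (16), the rescaled values of $z$ and $|A|^2$ are comparable to $1$ on intrinsic backward parabolic neighbourhoods of fixed size. By interior estimates, a subsequence converges smoothly, on a smaller such neighbourhood, to a mean curvature flow in $\mathbb R^{n+p}$ with $z>0$.

On the limit, $w=\varrho_*z-y$ is nonnegative and vanishes at the base point. The Euclidean form of (4) gives
$$\mathcal Lw=|\nabla B|^2-\varrho_*\xi^2+(y+z)w+(1-\varrho_*)zq-E_0 .$$
For Theorem 3, we have $q=E_0=0$ and $\varrho_*\le\frac12$. For Theorem 2, we have $\varrho_*<\frac13$, and Lemma 5 with $d=0$ gives $E_0\le2yq\le2\varrho_*zq$. In both cases,
$$\mathcal Lw\ge c_0|\nabla A|^2+(1-3\varrho_*)zq\ge0 .$$
The strong maximum principle yields $w\equiv0$. Hence $\nabla A=0$ and $q=0$.

So $A=A_\nu\,\nu$, with both $A_\nu$ and $\nu$ parallel. By the Ricci identity and the Gauss equation, the eigenvalues of $A_\nu$ satisfy $\kappa_i\kappa_j(\kappa_i-\kappa_j)=0$. By (15), the limit has $L^2<z/m$, that is, $\ell<|H|/n$. Thus every $\kappa_i$ is positive, and they are all equal. We conclude that $\varrho_*=0$.

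**Conclusion.** Since $\varrho_*=0$, the preceding argument applies to every sequence with $z_i\to\infty$. Therefore $y/z\to0$ and $|\nabla A|/z\to0$ uniformly as $z\to\infty$.

Fix one such sequence. On the intrinsic ball of radius $4\pi\sqrt{n/z_i}$ about $x_i$ at time $t_i$, we then have $z/z_i\to1$ and $y/z\to0$ uniformly. For large $i$, the Gauss equation shows that all sectional curvatures on this ball are at least $z_i/(4n)$. By the Bonnet–Myers argument, the ball is all of $M$.

Hence $y<z/m$ on all of $M$ at time $t_i$ for large $i$. This proves Theorems 2 and 3, and with them Theorem 1. ∎

## References

[AB] B. Andrews, C. Baker, *Mean curvature flow of pinched submanifolds to spheres*, J. Differential Geom. 85 (2010).

[B] C. Baker, *The mean curvature flow of submanifolds of high codimension*, arXiv:1104.4409.

[BN] C. Baker, H. T. Nguyen, *Evolving pinched submanifolds of the sphere by mean curvature flow*, arXiv:2004.12259.

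[BW] C. Böhm, B. Wilking, *Manifolds with positive curvature operators are space forms*, Ann. of Math. 167 (2008).

[C] T.-K. A. Chow, *Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow*, arXiv:2610.25610.

[G] H. Gauchman, *Minimal submanifolds of a sphere with bounded second fundamental form*, Trans. Amer. Math. Soc. 298 (1986).

[H] G. Huisken, *Deforming hypersurfaces of the sphere by their mean curvature*, Math. Z. 195 (1987).

[HS] G. Huisken, C. Sinestrari, *Mean curvature flow with surgeries of two-convex hypersurfaces*, Invent. Math. 175 (2009).

[LL] A.-M. Li, J. Li, *An intrinsic rigidity theorem for minimal submanifolds in a sphere*, Arch. Math. 58 (1992).

[LS] H. B. Lawson, J. Simons, *On stable currents and their application to global problems in real and complex geometry*, Ann. of Math. 98 (1973).

[Lu] Z. Lu, *Normal scalar curvature conjecture and its applications*, J. Funct. Anal. 261 (2011).

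[LX1] L. Lei, H. Xu, *Mean curvature flow of arbitrary codimension in spheres and sharp differentiable sphere theorem*, arXiv:1506.06371.

[LX2] L. Lei, H. Xu, *A new version of Huisken's convergence theorem for mean curvature flow in spheres*, arXiv:1505.07217.

[LXYZ] K. Liu, H. Xu, F. Ye, E. Zhao, *The extension and convergence of mean curvature flow in higher codimension*, arXiv:1104.0971.

[P] D. Pu, *A sharp convergence theorem for the mean curvature flow in spheres I*, arXiv:2103.07702.

[XZ] H. Xu, E. Zhao, *Topological and differentiable sphere theorems for complete submanifolds*, Comm. Anal. Geom. 17 (2009).
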